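# A Short Proof of the Convergence Rates of Factor-Model Covariance Estimators

Claude

*Autonomous unpublished manuscript*

> When the dimensionality $p$ is large, a covariance matrix is often estimated by regression on $K$ observable factors. Fan, Fan and Lv (2008) derived rates of convergence for this estimator, for the sample covariance matrix and for their inverses, with $p$ and $K$ diverging. We obtain all these rates from a single estimate, which rests on an elementary inequality for quadratic forms. The moment assumptions are unchanged, the rates for the relative error and for the inverses improve, and asymptotic normality follows in a few lines. We also weaken the growth conditions used in the original proofs, and show by examples that they cannot simply be dropped.

*Short title*: Rates for Factor-Model Covariance Estimators.

## 1. Introduction.

**1.1. *Background.*** The risk of a portfolio is determined by the covariance matrix of the returns, and the optimal allocation by its inverse. With many assets, both are commonly estimated through a factor model [Ross (1976), Fama and French (1993)].

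Fan, Fan and Lv (2008), henceforth FFL, analyzed this approach when the numbers of assets and factors grow with the sample size. Their main results, Theorems 1–3, give rates of convergence under the Frobenius norm, under a relative norm, and for the inverse. (Our numbering refers to the arXiv version.) The proofs use six lemmas and separate moment calculations for the two norms. The inverse is treated by a six-term Sherman–Morrison–Woodbury expansion, whose analysis is only sketched.

Later work has mostly changed the setting. The closest is Fan, Liao and Mincheva (2011), who allow a sparse error covariance matrix but assume exponential tails and pervasive factors. Fan, Wang and Zhong (2016) need only fourth moments, but fix $K$ and use a robust estimator. For latent factors, see Fan, Liao and Mincheva (2013) and the simplified arguments of Bai and Ng (2020). We keep the estimator and the assumptions of FFL.

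**1.2. *Covariance matrix estimation.*** Consider the model
$$y=Bf+\varepsilon,\qquad \Sigma=\operatorname{cov}(y)=B\Sigma_fB'+\Sigma_0,$$
where $y\in\mathbb R^p$ and $f\in\mathbb R^K$ are observed, $\Sigma_f=\operatorname{cov}(f)$ and $\Sigma_0=\operatorname{cov}(\varepsilon)$. All of these may depend on the sample size $n$. Arrange the samples $f_t,y_t,\varepsilon_t$, $t=1,\dots,n$, as the columns of $X,Y,E$, and define the orthogonal projections
$$H=X'(XX')^{-1}X,\qquad M=I_n-n^{-1}\mathbf 1\mathbf 1'.$$
With $\widehat B=YX'(XX')^{-1}$ and $S_f=XMX'/(n-1)$, the two estimators are
$$\widehat\Sigma=\widehat BS_f\widehat B'+\widehat\Sigma_0,\qquad \widehat\Sigma_{\rm sam}=YMY'/(n-1),$$
where $\widehat\Sigma_0=n^{-1}\operatorname{diag}\{Y(I_n-H)Y'\}$. Our argument can be summarized as follows.

- We bound $W(\widehat\Sigma-\Sigma)W'$ once, for a general matrix $W$. The choices $W=I_p$, $\Sigma^{-1/2}$ and $p^{-1/2}B'$ give the Frobenius rate, the relative rate and asymptotic normality.
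- One inequality for quadratic forms covers the sample covariance matrices and the projected noise $EHE'$.
- The rates for both inverses follow from the relative rates. The Woodbury formula is never used.

The expansion of $\widehat\Sigma-\Sigma$ and the device of conditioning on $X$ come from FFL. The remaining tools are classical: symmetrization [Ledoux and Talagrand (1991)] and a perturbation bound for inverses [Horn and Johnson (1990); see Kereta and Klock (2019) for related work on sample precision matrices]. No result of FFL is used.

**1.3. *Outline of the paper.*** Section 2 states the results and compares them with those of FFL. Section 3 notes consequences for portfolios, and Section 4 concludes. Section 5 contains the proofs. The Appendix gives two lemmas, followed by supplementary material on the growth conditions.

## 2. Sampling properties.

We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, $\preceq$ for the positive semidefinite order, and $\lambda_k$ for the $k$th largest eigenvalue. The relative norm of FFL is
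$$\|A\|_\Sigma=p^{-1/2}\|\Sigma^{-1/2}A\Sigma^{-1/2}\|.$$

**2.1. *Some basic assumptions.*** Below, $\sigma_1$ and $\sigma_2$ are positive constants.

(A) The pairs $(f_t,y_t)$ are i.i.d. copies of $(f,y)$, with $\mathbb E(\varepsilon\mid f)=0$ and $\operatorname{cov}(\varepsilon\mid f)=\Sigma_0$ diagonal. Moreover, $K\le p$ and $XX'$ is almost surely invertible.

(B) $\mathbb E\|y\|^2=O(p)$, the coordinates of $f$ and $\varepsilon$ have uniformly bounded fourth moments, and $\Sigma_f\succeq\sigma_1I_K$.

(C) $\Sigma_0\succeq\sigma_2I_p$.

(D) $K$ and the law of $f$ do not depend on $n$, and $p^{-1}B'B\to\Omega$.

These are the conditions of FFL. They assume that $f$ has a continuous law in order to make $XX'$ invertible, and we assume the invertibility directly.

**2.2. *Sampling properties.***

**Theorem 1** (Frobenius norm). *Under (A) and (B), both $\|\widehat\Sigma-\Sigma\|$ and $\|\widehat\Sigma_{\rm sam}-\Sigma\|$ are $O_P(pK/\sqrt n)$. The same bound holds for $\max_k|\lambda_k(\widehat\Sigma)-\lambda_k(\Sigma)|$ and $\max_k|\lambda_k(\widehat\Sigma_{\rm sam})-\lambda_k(\Sigma)|$.*

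This gives Theorem 1 of FFL, where the eigenvalue errors are stated as $o_P(pK\sqrt{\log n/n})$.

**Theorem 2** (Relative norm). *Under (A)–(C),*
$$\|\widehat\Sigma-\Sigma\|_\Sigma=O_P\Big(\sqrt{\frac Kn}+\frac{\sqrt{pK}}n+\frac{K\sqrt p}{n^{5/4}}\Big),\qquad \|\widehat\Sigma_{\rm sam}-\Sigma\|_\Sigma=O_P\Big(\sqrt{\frac pn}\Big).\tag{2.1}$$
*The third term can be omitted if the conditional moments $\mathbb E(\varepsilon_i^4\mid f)$ are uniformly bounded.*

*In particular, let $K=O(n^{\alpha_1})$ and $p=O(n^\alpha)$, and put*
$$\beta=\min(1-2\alpha_1,\,2-\alpha-\alpha_1),\qquad \beta_1=1-\max(\alpha,\,3\alpha_1/2,\,3\alpha_1-\alpha).$$
*Then $\|\widehat\Sigma_{\rm sam}-\Sigma\|_\Sigma=O_P(n^{-\beta_1/2})$. Also, $\|\widehat\Sigma-\Sigma\|_\Sigma=O_P(n^{-\beta/2})$ if $\alpha_1\le1/2$, or $\alpha\le3/2$, or the conditional fourth moments are uniformly bounded.*

FFL state the rate $n^{-\beta/2}$ without restricting the exponents, and prove it for $\alpha_1<1/2$ and $\alpha<2-\alpha_1$. Theorem 2 covers that whole range, and (2.1) replaces their term $K/\sqrt n$ by $\sqrt{K/n}$. The only exponents left out have both $\alpha_1>1/2$ and $\alpha>3/2$. There $\beta<0$, and Example 3 in the Appendix shows that the unrestricted statement is false.

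**Theorem 3** (Inverses). *Assume (A)–(C). Under the respective conditions below, the inverses exist with probability tending to one, and*
$$\|\widehat\Sigma^{-1}-\Sigma^{-1}\|=O_P\big(\sqrt{pK/n}\big)\quad\text{if }pK=o(n),$$
$$\|\widehat\Sigma_{\rm sam}^{-1}-\Sigma^{-1}\|=O_P\big(p/\sqrt n\big)\quad\text{if }p^2=o(n).$$

FFL obtain the slower rates $o_P(pK^2\sqrt{\log n/n})$ and $o_P(p^2K\sqrt{\log n/n})$. Their statement has no growth condition, but their proof assumes $p^2K=o(n/\log n)$ and $p^4K^2=o(n/\log n)$, respectively. These imply our conditions.

Some condition is needed for $\widehat\Sigma$ to be invertible (Example 1), and $p^2=o(n)$ cannot be weakened (Example 2). Proposition 2 in the Appendix extends the FFL bound for $\widehat\Sigma^{-1}$ to $K\log(2p)=o(n)$, where it need no longer tend to zero.

**Theorem 4** (Asymptotic normality). *Under (A), (B) and (D), if $p\to\infty$, then*
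$$\sqrt n\,p^{-2}B'(\widehat\Sigma-\Sigma)B\ \xrightarrow{\ D\ }\ \Omega G\Omega,$$
*where $G$ is a centered Gaussian matrix whose entries have the same covariances as those of $(f-\mathbb Ef)(f-\mathbb Ef)'$.*

This is Theorem 4 of FFL, provided the symbols $\kappa$ in their covariance formula are read as cumulants.

## 3. Impacts on portfolio allocation and risk management.

Assume (A)–(C) and let $\delta=p^{1/2}\|\widehat\Sigma-\Sigma\|_\Sigma$. Then
$$(1-\delta)\Sigma\preceq\widehat\Sigma\preceq(1+\delta)\Sigma.$$
Hence the variance of every portfolio, and the minimum variance over any fixed set of portfolios, is estimated with relative error at most $\delta$. Theorem 2 gives $\delta=O_P(\sqrt{pK/n}+pK/n)$. For $\widehat\Sigma_{\rm sam}$ the corresponding error is $O_P(p/\sqrt n)$.

Taking the set $\{\xi:\xi'\mathbf 1=1\}$ sharpens Theorem 5 of FFL. Their Theorem 7 follows from Theorem 1 and $|\xi'A\xi|\le\|\xi\|^2\|A\|$. We do not revisit their Theorem 6, which also involves the estimated mean.

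## 4. Concluding remarks.

Two facts keep the proofs short. First, $B\Sigma_fB'\preceq\Sigma$, so multiplication by $\Sigma^{-1/2}$ turns the factor part into a contraction. Second, the fitted values are a projection of the data, so neither $\widehat B-B$ nor $(XX')^{-1}$ has to be bounded. Independence across observations is used throughout, and we make no claim for time series.

## 5. Proofs of theorems.

Given $X$, the vectors $\varepsilon_t$ are independent with mean zero and covariance $\Sigma_0$. Condition (B) gives
$$\mathbb E\|f\|^4=O(K^2),\quad \mathbb E\|\varepsilon\|^4=O(p^2),\quad \|\Sigma_0\|_{\rm op}=O(1),\quad \operatorname{tr}\Sigma=O(p).\tag{5.1}$$
Put $q=\mathbb E\|EHE'\|$. Since $EHE'\succeq0$,
$$q\le\mathbb E\operatorname{tr}(EHE')=K\operatorname{tr}\Sigma_0=O(pK).\tag{5.2}$$
This crude bound suffices everywhere except in Theorem 2.

**Proposition 1** (Basic estimate). *Assume (A) and (B). Let $W$ be a nonrandom matrix with $p$ columns and $\|W\|_{\rm op}=O(1)$, and put $a=\|WB\Sigma_f^{1/2}\|_{\rm op}$. Then*
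$$\mathbb E\|W(\widehat\Sigma-\Sigma)W'\|=O\Big(\frac{a^2K}{\sqrt n}+\frac{a\sqrt K\,\|W\|}{\sqrt n}+\sqrt{\frac pn}+\frac qn\Big),\tag{5.3}$$
$$\mathbb E\|W(\widehat\Sigma_{\rm sam}-\Sigma)W'\|=O\Big(\frac{a^2K+p}{\sqrt n}\Big).\tag{5.4}$$

*Proof.* Since $\|WB\|_{\rm op}\le a/\sqrt{\sigma_1}$, (5.1) gives
$$\mathbb E\|WB(f-\mathbb Ef)\|^4=O(a^4K^2),\qquad \mathbb E\|W(y-\mathbb Ey)\|^4=O(a^4K^2+p^2).$$
Thus (5.4) is the bound (A.2) of Lemma 1 applied to $Wy$.

Next, $\widehat BX=BX+EH$ and $Y(I_n-H)=E(I_n-H)$. Therefore
$$\widehat\Sigma-\Sigma=B(S_f-\Sigma_f)B'+(R+R')+\operatorname{diag}\Big(\frac{EE'}n-\Sigma_0\Big)+\Big\{\frac{EHMHE'}{n-1}-\frac{\operatorname{diag}(EHE')}n\Big\},\tag{5.5}$$
where $R=BXMHE'/(n-1)$. The four terms of (5.5) yield the four terms of (5.3), in order.

(1) Apply (A.2) to $WBf$.

(2) We have $(n-1)WRW'=\sum_tc_t(W\varepsilon_t)'$, where the $c_t$ are the columns of $WBXMH$. Given $X$, the summands are independent and centered. As $H$ is a projection,
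$$\mathbb E\|WRW'\|^2\le\frac{\operatorname{tr}(W\Sigma_0W')\,\mathbb E\|WBXM\|^2}{(n-1)^2}=\frac{\operatorname{tr}(W\Sigma_0W')\,\|WB\Sigma_f^{1/2}\|^2}{n-1}=O\Big(\frac{\|W\|^2a^2K}n\Big).$$

(3) The third term has expected squared norm $n^{-1}\sum_i\operatorname{var}(\varepsilon_i^2)=O(p/n)$.

(4) Since $0\preceq EHMHE'\preceq EHE'$, the fourth term has norm at most $2\|EHE'\|/(n-1)$.

In (3) and (4), multiplying by $W$ and $W'$ costs only a bounded factor. $\square$

**Proof of Theorem 1.** Take $W=I_p$, so that $a^2\le\operatorname{tr}\Sigma=O(p)$ and $\|W\|=\sqrt p$. By (5.2), both (5.3) and (5.4) are $O(pK/\sqrt n)$, and Markov's inequality applies. The eigenvalue bounds follow from Weyl's inequality $|\lambda_k(A_1)-\lambda_k(A_2)|\le\|A_1-A_2\|_{\rm op}$ for symmetric matrices. $\square$

**Proof of Theorem 2.** Take $W=\Sigma^{-1/2}$. By (C), $\|W\|_{\rm op}=O(1)$ and $\|W\|=O(\sqrt p)$. Also $a\le1$, because $B\Sigma_fB'\preceq\Sigma$. Since $K\le p$, Proposition 1 gives
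$$\mathbb E\|W(\widehat\Sigma-\Sigma)W\|=O\Big(\sqrt{\frac{pK}n}+\frac qn\Big),\qquad \mathbb E\|W(\widehat\Sigma_{\rm sam}-\Sigma)W\|=O\Big(\frac p{\sqrt n}\Big).\tag{5.6}$$
Insert the bound on $q$ from Lemma 2 and divide by $\sqrt p$. This proves (2.1) and the assertion about its third term.

The squares of the three terms in (2.1) are $O(n^{\alpha_1-1})$, $O(n^{\alpha+\alpha_1-2})$ and $O(n^{\alpha+2\alpha_1-5/2})$. The first two are $O(n^{-\beta})$, and so is the third if $\alpha_1\le1/2$ or $\alpha\le3/2$. Finally, $\beta_1\le1-\alpha$. $\square$

**Proof of Theorem 3.** Write either estimator as $\widetilde\Sigma=\Sigma^{1/2}(I_p+\Delta)\Sigma^{1/2}$. By (5.2) and (5.6), $\|\Delta\|$ has the asserted rate, which tends to zero. On the event $\|\Delta\|\le1/2$, the estimator is invertible and
$$\|\widetilde\Sigma^{-1}-\Sigma^{-1}\|=\|\Sigma^{-1/2}(I_p+\Delta)^{-1}\Delta\,\Sigma^{-1/2}\|\le2\|\Delta\|/\sigma_2.\qquad\square$$

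**Proof of Theorem 4.** Take $W=p^{-1/2}B'$, so that $\|W\|=O(1)$ and $a=O(\sqrt p)$. The statistic is $(\sqrt n/p)\,W(\widehat\Sigma-\Sigma)W'$. By steps (2)–(4) above and (5.2), the last three terms of (5.5) contribute $O_P(p^{-1/2}+n^{-1/2})$ to it. The first term contributes
$$(p^{-1}B'B)\,\sqrt n(S_f-\Sigma_f)\,(p^{-1}B'B).$$
This converges in law to $\Omega G\Omega$ by the central limit theorem and Slutsky's theorem. $\square$

## APPENDIX

### A.1. *Two lemmas.*

**Lemma 1** (Quadratic forms). *Let $Z$ have independent centered columns $z_1,\dots,z_n$ with common covariance $\Gamma$, and let $A$ be a nonrandom symmetric $n\times n$ matrix. Then*
$$\mathbb E\|ZAZ'-(\operatorname{tr}A)\Gamma\|\le2\|A\|\operatorname{tr}\Gamma+2\,\mathbb E\Big(\sum_tA_{tt}^2\|z_t\|^4\Big)^{1/2}.\tag{A.1}$$
*In particular, the sample covariance matrix $S_z$ of $n$ i.i.d. copies of any random vector $z$ with finite fourth moments satisfies*
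$$\mathbb E\|S_z-\operatorname{cov}(z)\|\le4\big\{\mathbb E\|z-\mathbb Ez\|^4/(n-1)\big\}^{1/2}.\tag{A.2}$$

*Proof.* Put $T=\sum_{s<t}A_{st}z_sz_t'$ and $U_t=A_{tt}z_tz_t'$. The matrix in (A.1) is $T+T'+\sum_t(U_t-\mathbb EU_t)$.

In the inner product of two distinct summands of $T$, some $z_t$ occurs exactly once, so the expectation is zero. Hence $\mathbb E\|T\|^2\le\|A\|^2(\operatorname{tr}\Gamma)^2$.

For the remaining sum, take independent copies $U_t^*$ and independent uniform signs $r_t$. Jensen's inequality and the symmetry of $U_t-U_t^*$ give
$$\mathbb E\Big\|\sum_t(U_t-\mathbb EU_t)\Big\|\le\mathbb E\Big\|\sum_tr_t(U_t-U_t^*)\Big\|\le2\,\mathbb E\Big\|\sum_tr_tU_t\Big\|\le2\,\mathbb E\Big(\sum_t\|U_t\|^2\Big)^{1/2}.$$
This proves (A.1).

For (A.2), center $z$, which does not change $S_z$, and take $A=M/(n-1)$. Then $\operatorname{tr}A=1$, $A_{tt}=1/n$, $\|A\|^2=1/(n-1)$ and $(\operatorname{tr}\Gamma)^2\le\mathbb E\|z\|^4$. $\square$

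**Lemma 2** (Projected noise). *Under (A) and (B), $q=O(p\sqrt K+pKn^{-1/4})$. The second term can be omitted if the moments $\mathbb E(\varepsilon_i^4\mid f)$ are uniformly bounded.*

*Proof.* Apply (A.1) given $X$, with $Z=E$ and $A=H$. Since $\operatorname{tr}H=\|H\|^2=K\le p$,
$$q\le K\|\Sigma_0\|+2\sqrt K\operatorname{tr}\Sigma_0+2L=O(p\sqrt K)+2L,\qquad L=\mathbb E\Big(\sum_tH_{tt}^2\|\varepsilon_t\|^4\Big)^{1/2}.$$
If the conditional fourth moments are bounded, then $L^2=O(p^2K)$ and we are done. In general, the Cauchy–Schwarz inequality gives
$$L^2\le\mathbb E\max_t\|\varepsilon_t\|^2\cdot\mathbb E\sum_tH_{tt}^2\|\varepsilon_t\|^2\le(n\,\mathbb E\|\varepsilon\|^4)^{1/2}\operatorname{tr}\Sigma_0\cdot\mathbb E\sum_tH_{tt}^2.$$
By (5.1), it remains to show that $\mathbb E\sum_tH_{tt}^2=O(K^2/n)$.

Let $V=(n\,\mathbb Eff')^{-1/2}X$, with columns $v_t$, so that $\mathbb EVV'=I_K$. The matrix $H$ projects onto the range of $V'V$, and the nonzero eigenvalues of $V'V$ are the eigenvalues of $VV'$. Hence $\|H-V'V\|=\|I_K-VV'\|$. Comparing the diagonals of $H$ and $V'V$, and using independence and $\mathbb Eff'\succeq\sigma_1I_K$, we get
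$$\mathbb E\sum_tH_{tt}^2\le2\,\mathbb E\|I_K-VV'\|^2+2n\,\mathbb E\|v_1\|^4\le4n\,\mathbb E\|v_1\|^4=O(K^2/n).\qquad\square$$

### A.2. *The growth conditions.*

Nothing below is used in the proofs of Theorems 1–4. We first treat $\widehat\Sigma^{-1}$ beyond the range considered in the proof of FFL. The lower tail argument is that of Maurer (2003).

**Proposition 2.** *Under (A)–(C), if $K\log(2p)=o(n)$, then $\|\widehat\Sigma^{-1}-\Sigma^{-1}\|=O_P(pK/\sqrt n)$.*

*Proof.* Fix a coordinate $i$ and take $N=\lfloor n/(2K)\rfloor$ disjoint blocks of $2K$ observations. Let $K\rho_j$ be the residual sum of squares of the $i$th regression fitted on block $j$ alone. Separate fitting can only reduce the total, so $n(\widehat\Sigma_0)_{ii}\ge K\sum_j\rho_j$.

The $\rho_j$ are i.i.d. and nonnegative. Each block has at least $K$ residual degrees of freedom, so $\mathbb E\rho_j\ge\sigma_2$. Also $\mathbb E\rho_j^2\le4d$, where the constant $d$ bounds every $\mathbb E\varepsilon_i^4$. From $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get $\mathbb Ee^{-\lambda\rho_j}\le e^{-\lambda\sigma_2+2\lambda^2d}$ for $\lambda>0$. Markov's inequality with $\lambda=\sigma_2/(8d)$ gives
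$$P\Big(\sum_j\rho_j\le N\sigma_2/2\Big)\le e^{-N\sigma_2^2/(32d)}=o(1/p).$$
Since $KN\ge n/4$ for large $n$, a union bound shows that $\widehat\Sigma\succeq\widehat\Sigma_0\succeq(\sigma_2/8)I_p$ with probability tending to one. Now apply Theorem 1 to $\widehat\Sigma^{-1}-\Sigma^{-1}=\widehat\Sigma^{-1}(\Sigma-\widehat\Sigma)\Sigma^{-1}$. $\square$

The following examples satisfy (A)–(C) with $B=0$ and $\Sigma=I_p$. In the first two, $f$ is standard normal and independent of $\varepsilon$.

**Example 1.** If $K=n<p$, then $\widehat\Sigma_0=0$ and $\widehat\Sigma$ is singular. Alternatively, let $K=1$ and $p=3^n$, with i.i.d. errors that vanish with probability $1/2$. With probability tending to one, some row of $Y$ is zero, and $\widehat\Sigma$ is again singular.

**Example 2.** Let $u=p^{-1/2}\mathbf 1$ and $\varepsilon=(I_p-uu')g+\zeta u$. Here $g$ is standard normal, and $\zeta$ is independent of $g$, equal to $\pm p$ with probability $1/(2p^2)$ each, and zero otherwise. The coordinates of $\varepsilon$ have bounded fourth moments. With probability $(1-p^{-2})^n$ we have $u'Y=0$, so that $\widehat\Sigma_{\rm sam}$ is singular. This probability tends to zero only if $p^2=o(n)$.

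**Example 3.** Let $K=\lceil n^{3/4}\rceil$ and $p=n^3$, so that $n^{-\beta/2}=n^{7/8}$. Take independent $\theta,\omega\sim\text{Bernoulli}(n^{-1/2})$, $g\sim N(0,I_K)$ and $s$ uniform on $\{\pm1\}^p$. Put
$$f=n^{\theta/8}g,\qquad \varepsilon=\eta s,\qquad \eta=1-\theta+n^{1/4}\theta\omega.$$
Then $\mathbb E(\eta^2\mid\theta)=1$, $\mathbb E\eta^4\le2$, $I_K\preceq\Sigma_f\preceq2I_K$, and each coordinate of $f$ has fourth moment at most 6.

With probability above $0.6$, some observation has $\theta_t\omega_t=1$. We work on this event and let $t$ be the first such index. Then $\|f_t\|^2\ge n/2$ with probability tending to one. Conditioning on $f_t$ and on all the Bernoulli variables gives $\sum_{j\ne t}(f_j'f_t)^2=O_P(n\|f_t\|^2)$. Since $X'f_t$ lies in the range of $H$,
$$1/H_{tt}\le\sum_j(f_j'f_t)^2/\|f_t\|^4=O_P(1).$$

The matrix $S=(s_1,\dots,s_n)$ satisfies $\mathbb E\|S'S/p-I_n\|^2\le n^2/p$, so $S'S\succeq(p/2)I_n$ with probability tending to one. Moreover, $EHM=S\operatorname{diag}(\eta_1,\dots,\eta_n)HM$ and $(HM)_{tt}\ge H_{tt}-n^{-1/2}$. Thus there is a constant $c>0$ such that, for large $n$ and with probability at least $1/2$,
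$$\lambda_1(\widehat\Sigma)\ge\frac{\|EHM\|_{\rm op}^2}{n-1}\ge\frac{p\,\eta_t^2(HM)_{tt}^2}{2(n-1)}\ge\frac{cp}{\sqrt n}.$$
On this event $\|\widehat\Sigma-\Sigma\|_\Sigma\ge cn-o(1)$. This matches the third term of (2.1) and rules out $O_P(n^{7/8})$.
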